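\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\dd}{{\rm d}}
\newcommand{\one}{{\mathbf 1}}

\begin{document}
\title{A short proof of the population growth theorem\\
for inhomogeneous branching Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Shiozawa's theorem on the number of particles outside
a linearly growing ball for a branching Brownian motion with measure-valued
branching rate and possible extinction. The upper bound comes from one
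supermartingale, which is finite by the symmetry of the Feynman--Kac semigroup.
The lower bound comes from a change of drift and Chebyshev's inequality.
The original proof of the lower bound uses a hypothesis that its statement omits.
We prove the bound under a weaker one, and show by an example that the statement
is false if nothing is added.
\end{abstract}

\section{Introduction}

This paper concerns the spread of a branching Brownian motion in $\R^d$
whose net growth rate is a signed measure $\nu$, small at infinity.
Let $\lambda<0$ be the principal eigenvalue of $-\Delta/2-\nu$, with
eigenfunction $h$. Shiozawa's theorem \cite[Theorem 3.2]{S19} says that the
ball of radius $\delta t$ eventually contains the whole population at time $t$
if $\delta>\sqrt{-\lambda/2}$. If $\delta<\sqrt{-\lambda/2}$, the population
outside this ball grows at the exponential rate
$-\lambda-\sqrt{-2\lambda}\,\delta$ on the event of regular growth.
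Our aim is a simpler proof of this result (Theorem \ref{thm:main}).

The speed $\sqrt{-\lambda/2}$ goes back to Erickson \cite{E84}.
Bocharov and Harris \cite{BH14} found the growth rate for a point catalyst on
the line, and Shiozawa treated Kato class measures, first without deaths
\cite{S18} and then with deaths \cite{S19}. The proof in \cite{S19} determines
the asymptotics of the expected population outside the ball, using gauge
theorems and a saddle point computation. It controls the times between integers
by comparison with a second branching process, and its lower bound invokes the
almost sure limit theorem of Chen and Shiozawa \cite{CS07}.
For compactly supported branching, much finer results near the front are known;
see Nishimori and Shiozawa \cite{NS22} and Hebbar and Koralov \cite{HK26}.
Ren and Yang \cite{RY23} carried the scheme of \cite{S19} over to
super-Brownian motions on the line, again starting from asymptotics of the mean.

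We use none of these asymptotics or limit theorems. The main observation is that,
by symmetry, the mean semigroup multiplies the measure $h(x)\,\dd x$ by exactly
$e^{-\lambda t}$. Its $\alpha$-resolvent is therefore bounded on
$L^1(h\,\dd x)$ for every $\alpha>-\lambda$. Applied to $e^{\theta|x|}$ with
$\theta<\sqrt{-2\lambda}$, it yields a supermartingale that gives the upper
bound at all times at once. The ingredients are familiar. Exponential decay of
eigenfunctions is classical \cite{C78}, the integral equation for $h$ is used in
\cite{NS22,RY23}, and resolvents serve to pass to continuous time in strong laws
such as \cite[Section 7.2]{CRY19}.

For the lower bound we keep the two-stage strategy of \cite{BH14,S18,S19}:
the population first grows, and some particles then travel outward at speed
$\sqrt{-2\lambda}$. We estimate the cost of the second stage by a change of drift
and Jensen's inequality, uniformly over all starting points. Thus we do not need
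to know where the particles are after the first stage, which removes the need
for \cite{CS07}.

One point of the statement needs correction. The hypothesis of
\cite[Theorem 3.2]{S19} restricts only the net rate $\nu$, while the proof of
the lower bound also uses that the branching rate $\mu$ is small at infinity
(Remark \ref{rem:hyp}). Read literally, the lower bound is false
(Example \ref{ex:counter}). We prove the upper bound under the original
hypothesis alone. For the lower bound we add Assumption \ref{as:2}, which holds
whenever the proof in \cite{S19} applies, and also for every Kato class $\mu$
if the offspring laws are uniformly integrable. We do not treat the results of
\cite{S19} on upper deviations and on the critical phase.

Section \ref{sec:prelim} describes the model and Section \ref{sec:results}
states the results. Section \ref{sec:fk} contains two estimates for a single
Brownian motion, and Section \ref{sec:proof} proves the theorem.
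The appendix verifies the counterexample and relaxes the decay condition on
$\nu$; the proof of the theorem does not depend on it.

We write $c,C$ for positive finite constants whose values can change.
Statement numbers in \cite{S19} refer to its arXiv version.

\section{Preliminaries}\label{sec:prelim}
\subsection{Kato class measures and Feynman--Kac semigroups}

Let $(B_t,P_x)$ be Brownian motion in $\R^d$, with transition density
$g_t(x,y)$. For $\alpha>0$, the resolvent density
$G_\alpha(x,y)=\int_0^\infty e^{-\alpha t}g_t(x,y)\,\dd t$ is integrable in $x$
and satisfies
\begin{equation}\label{eq:green}
G_\alpha(x,y)\sim c\,|x-y|^{-(d-1)/2}e^{-\sqrt{2\alpha}\,|x-y|}
\qquad(|x-y|\to\infty).
\end{equation}
The Kato class $\K$ consists of the positive Radon measures $\rho$ with
$\sup_x\int G_\alpha(x,y)\,\rho(\dd y)\to0$ as $\alpha\to\infty$.
We write $\rho\in\K_\infty(1)$ if in addition
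$\sup_x\int_{|y|\ge R}G_1(x,y)\,\rho(\dd y)\to0$ as $R\to\infty$.

We recall the standard facts that we need; see \cite{ABM91,FOT11} and the
summary in \cite[Section 2.1]{NS22}. A measure $\rho\in\K$ gives uniformly
bounded mass to unit balls, so
\begin{equation}\label{eq:kato}
\int e^{-|y|}\,\rho(\dd y)<\infty,\qquad
\|\rho\|:=\sup_x\int g_1(x,y)\,\rho(\dd y)<\infty .
\end{equation}
Its positive continuous additive functional $A^\rho$ satisfies Khasminskii's
bound $\sup_xE_x[e^{A^\rho_t}]<\infty$ and, for Borel $F\ge0$,
\begin{equation}\label{eq:revuz}
E_x\left[\int_0^\infty F(r,B_r)\,\dd A^\rho_r\right]
=\int_0^\infty\!\!\int F(r,y)g_r(x,y)\,\rho(\dd y)\,\dd r .
\end{equation}
As usual, the Markov and martingale properties are applied inside expected
integrals against $\dd A^\rho_r$ by optional projection.

Let $\nu=\nu^+-\nu^-$ with $\nu^\pm\in\K_\infty(1)$, and
$A^\nu=A^{\nu^+}-A^{\nu^-}$. The Feynman--Kac semigroup
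$T_tf(x)=E_x[e^{A^\nu_t}f(B_t)]$ is symmetric with respect to Lebesgue measure.
Let $\lambda$ be the bottom of the $L^2$-spectrum of $-\Delta/2-\nu$.
If $\lambda<0$, there is a bounded, continuous, strictly positive function $h$
with $\int h^2\,\dd x=1$ and
\begin{equation}\label{eq:eigen}
T_th=e^{-\lambda t}h
\end{equation}
(\cite[Theorem 2.8 and Section 4]{T08}).

\subsection{Branching Brownian motions}

Fix $\mu\in\K$ and offspring laws $\{p_n(x)\}_{n\ge0}$, Borel in $x$.
Each particle performs a Brownian motion and splits when its functional $A^\mu$
reaches an independent exponential variable of mean one. If it splits at $z$,
then with probability $p_n(z)$ it is replaced by $n$ particles at $z$, which
evolve independently by the same rule. Let $\bP_x$ be the law of the system
started from one particle at $x$, and $\{{\mathcal G}_t\}$ its filtration.
We denote by $Z_t$ the number of particles at time $t$, by ${\mathbf B}^i_t$
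their positions, and put $Z_t(f)=\sum_{i\le Z_t}f({\mathbf B}^i_t)$. Set
\[
Q(x)=\sum_{n}np_n(x),\qquad \nu=(Q-1)\mu,
\]
and suppose that $\nu$ is as in the preceding subsection, with $\lambda<0$.
The many-to-one formula (\cite[Lemma 3.3]{S08}, \cite[Section 2.2]{NS22})
and the branching property give, for Borel $f\ge0$,
\begin{equation}\label{eq:mean}
\bE_x[Z_{s+t}(f)\mid{\mathcal G}_s]=Z_s(T_tf).
\end{equation}
Similarly, the expected number of splittings up to time $t$ is
$E_x[\int_0^te^{A^\nu_r}\,\dd A^\mu_r]<\infty$. In particular,
$t\mapsto Z_t(f)$ is finite and right continuous for continuous $f$.
By \eqref{eq:eigen}, $M_t=e^{\lambda t}Z_t(h)$ is a nonnegative martingale.
We denote its limit by $M_\infty$.

Say that a particle \emph{rests} during $[t,t+1]$ if in this interval it does
not split and stays within distance $1$ of its position at time $t$.
Let $\pi(x)$ be the $\bP_x$-probability that the initial particle rests during
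$[0,1]$. As noted in \cite{S19}, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:rest}
\pi(x)=E_x\Big[e^{-A^\mu_1};\ \sup_{r\le1}|B_r-x|\le1\Big]
\ge\frac{P_0(\sup_{r\le1}|B_r|\le1)^2}{\sup_yE_y[e^{A_1^\mu}]}=:\pi_0>0 .
\end{equation}

\section{Results}\label{sec:results}

Our first assumption is \cite[Assumption 3.1]{S19}.

\begin{assum}\label{as:1}
We have $\lambda<0$, and $\nu=\nu^+-\nu^-$ with
$e^{\beta|x|}\nu^\pm(\dd x)\in\K_\infty(1)$ for all $\beta>0$.
\end{assum}

By \eqref{eq:kato}, it implies
\begin{equation}\label{eq:moments}
\int e^{\beta|y|}\,\nu^\pm(\dd y)<\infty\qquad(\beta\ge0).
\end{equation}
The second assumption is needed only for the lower bound.

\begin{assum}\label{as:2}
There is a Borel set $S\subset\R^d$ such that $\int_Sp_0\,\dd\mu<\infty$ and
the offspring laws are uniformly integrable outside $S$, that is,
\[
\lim_{N\to\infty}\ \sup_{x\notin S}\ \sum_{n>N}np_n(x)=0 .
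\]
\end{assum}

It holds with $S=\R^d$ if the death rate $p_0\mu$ is a finite measure.
It holds with $S=\emptyset$, for any $\mu\in\K$, if the offspring laws have
bounded second moments.

\subsection{Population growth and spread rate}

Let $Z_t^R$ be the number of particles in $\{|y|\ge R\}$ at time $t$.
From now on we write
\[
k=\sqrt{-2\lambda},\qquad\text{so that}\qquad
-\lambda=\frac{k^2}{2},\qquad \sqrt{-\frac{\lambda}{2}}=\frac k2 .
\]

\begin{thm}\label{thm:main}
Let Assumption {\rm\ref{as:1}} hold, and let $x\in\R^d$.
\begin{enumerate}
\item[{\rm(i)}] If $\delta>k/2$, then $Z_t^{\delta t}=0$ for all large $t$,
$\bP_x$-a.s.
\item[{\rm(ii)}] If Assumption {\rm\ref{as:2}} also holds and $0\le\delta<k/2$,
then
\[
\lim_{t\to\infty}\frac1t\log Z_t^{\delta t}=-\lambda-k\delta
\qquad\text{$\bP_x$-a.s.\ on $\{M_\infty>0\}$.}
\]
\end{enumerate}
\end{thm}

Let $L_t$ be the largest norm of a particle at time $t$, with $L_t=0$ after
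extinction. For $\delta>0$, we have $L_t\ge\delta t$ exactly when
$Z_t^{\delta t}\ge1$. Letting $\delta\to k/2$ from both sides gives the speed.

\begin{cor}
Under Assumptions {\rm\ref{as:1}} and {\rm\ref{as:2}},
$L_t/t\to k/2$ holds $\bP_x$-a.s.\ on $\{M_\infty>0\}$.
\end{cor}

\begin{rem}\label{rem:hyp}
In \cite{S19}, part (ii) is stated under Assumption \ref{as:1} only.
However, the proof of Lemma 5.2 there applies Lemma 4.4 there to a multiple of
$\mu$. This requires $e^{\beta|x|}\mu(\dd x)\in\K_\infty(1)$ for all $\beta>0$,
so that $\mu$ is finite and Assumption \ref{as:2} holds.
Assumption \ref{as:2} is also automatic if $\nu^-$ in Assumption \ref{as:1} is
understood to be the death rate $p_0\mu$.
\end{rem}

\subsection{An example}

Some condition beyond Assumption \ref{as:1} is necessary, because deaths may be
balanced in the mean by large litters that are never actually born.

\begin{exam}\label{ex:counter}
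Let $d=1$ and $\mu=\delta_0+50\,\dd x$, where $\delta_0$ is the unit mass at $0$.
Let $p_2(0)=1$, and for $x\ne0$ let
\[
n(x)=\lceil e^{|x|}\rceil,\qquad p_{n(x)}(x)=\frac1{n(x)},\qquad
p_0(x)=1-\frac1{n(x)} .
\]
Then $\nu=\delta_0$, $\lambda=-1/2$, $k=1$ and $h(x)=e^{-|x|}$, so
Assumption \ref{as:1} holds. We show in Appendix \ref{app:counter} that
$\bP_0(M_\infty>0)>0$, and that $\bP_0$-a.s.\ $Z_m^{2m/5}=0$ for all large
integers $m$. Thus the conclusion of (ii) fails for $\delta=2/5<k/2$.
\end{exam}

\section{Two estimates for Feynman--Kac functionals}\label{sec:fk}

Assumption \ref{as:1} is in force in this section and the next.
The first lemma serves the upper bound and the second the lower bound.

\begin{lem}\label{lem:h}
If $0\le\theta<k$, then $\int e^{\theta|x|}h(x)\,\dd x<\infty$.
\end{lem}

\begin{proof}
We have
$e^{A^\nu_t}=1+\int_0^te^{A^\nu_t-A^\nu_r}\,\dd A^\nu_r
\le1+\int_0^te^{A^\nu_t-A^\nu_r}\,\dd A^{\nu^+}_r$.
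Multiply by $e^{\lambda t}h(B_t)$ and take expectations.
The Markov property and \eqref{eq:eigen} give
\[
h(x)\le e^{\lambda t}\|h\|_\infty
+E_x\left[\int_0^te^{\lambda r}h(B_r)\,\dd A^{\nu^+}_r\right].
\]
Letting $t\to\infty$ and using \eqref{eq:revuz}, we obtain
\begin{equation}\label{eq:h}
h(x)\le\int G_{-\lambda}(x,y)h(y)\,\nu^+(\dd y).
\end{equation}
Hence, by \eqref{eq:green} and \eqref{eq:moments},
\[
\int e^{\theta|x|}h(x)\,\dd x\le\|h\|_\infty
\int e^{\theta|z|}G_{-\lambda}(z,0)\,\dd z\int e^{\theta|y|}\,\nu^+(\dd y)
<\infty. \qedhere
\]
\end{proof}

\begin{lem}\label{lem:drift}
Let $\kappa,\kappa_1\in\K$ satisfy $\kappa\le\kappa_0+\kappa_1$ for a finite
measure $\kappa_0$. Then there is $C$ such that, for all $y\in\R^d$ and $s\ge1$,
\[
E_y\big[e^{-A^\kappa_s};\ |B_s|\ge ks\big]
\ge\exp\big((\lambda-2\|\kappa_1\|)s-C\sqrt s\,\big).
\]
\end{lem}

\begin{proof}
Choose $\xi\in\R^d$ with $|\xi|=k$ and $\langle\xi,y\rangle\ge0$.
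Let $N_r=e^{\langle\xi,B_r-y\rangle-k^2r/2}$ and $\dd\tilde P=N_s\,\dd P_y$.
Under $\tilde P$, the variable $X=\langle\xi,B_s-y\rangle-k^2s$ is centered
Gaussian with variance $k^2s$. Also $1/N_s=e^{\lambda s-X}$, and $X\ge0$ implies
$|B_s|\ge ks$. Jensen's inequality for $\tilde P(\,\cdot\mid X\ge0)$ shows that
the expectation in the lemma is at least
\[
e^{\lambda s}\tilde E\big[e^{-A^\kappa_s-X};\ X\ge0\big]
\ge\tfrac12\exp\big(\lambda s-2\tilde E[A^\kappa_s]-k\sqrt s\,\big).
\]
It remains to bound $\tilde E[A^\kappa_s]$. First,
$\tilde E[A^\kappa_1]=E_y[N_1A^\kappa_1]\le E_y[N_1^2+e^{A^\kappa_1}]\le C$.
Next, for $r\ge1$ we have $g_r\le r^{-1/2}$ and, by the Chapman--Kolmogorov
equation, $\int g_r(\cdot,z)\,\kappa_1(\dd z)\le\|\kappa_1\|$.
So \eqref{eq:revuz} gives
\begin{align*}
\tilde E[A^\kappa_s-A^\kappa_1]
=E_y\left[\int_1^sN_r\,\dd A^\kappa_r\right]
&=\int_1^s\!\!\int g_r(y+r\xi,z)\,\kappa(\dd z)\,\dd r\\
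&\le2\kappa_0(\R^d)\sqrt s+\|\kappa_1\|s. \qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We begin with the upper bound.

\begin{lem}\label{lem:upper}
Let $0\le\theta<k$, $\alpha>-\lambda$ and $f(y)=e^{\theta|y|}$.
Then for every $x$,
\[
\sup_{t\ge1}e^{-\alpha t}Z_t(f)<\infty,\qquad\text{$\bP_x$-a.s.}
\]
\end{lem}

\begin{proof}
Put $u=\int_0^\infty e^{-\alpha t}T_tf\,\dd t$, so that
$e^{-\alpha t}T_tu\le u$. For $t\le1$, \eqref{eq:mean} and \eqref{eq:rest} give
$T_tf\ge\pi_0e^{-\theta}f$, whence $u\ge cf$.
By symmetry, \eqref{eq:eigen} and Lemma \ref{lem:h},
\[
\int uh\,\dd y=\int_0^\infty e^{-\alpha t}\int f\,T_th\,\dd y\,\dd t
=\frac1{\alpha+\lambda}\int fh\,\dd y<\infty .
\]
Thus $\{u=\infty\}$ is a Lebesgue null set. By \eqref{eq:mean}, almost surely
no particle lies in it at time $1$, and so $Z_1(u)<\infty$ $\bP_x$-a.s.

For each $j\in{\mathbb N}$, the process
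$\one_{\{Z_1(u)\le j\}}e^{-\alpha t}Z_t(u)$, $t\ge1$, is a nonnegative
supermartingale by \eqref{eq:mean}. By Doob's maximal inequality it is almost
surely bounded over rational $t\ge1$. Hence so is $e^{-\alpha t}Z_t(f)$, and
this process is right continuous.
\end{proof}

Since $Z_t^{\delta t}\le e^{-\theta\delta t}Z_t(f)$, letting $\theta\uparrow k$
and $\alpha\downarrow-\lambda$ along sequences gives, for every $\delta\ge0$,
\begin{equation}\label{eq:upper}
\limsup_{t\to\infty}\frac1t\log Z_t^{\delta t}\le-\lambda-k\delta,
\qquad\text{$\bP_x$-a.s.}
\end{equation}
If $\delta>k/2$, the right side is negative, so the integer $Z_t^{\delta t}$ is
eventually zero. This proves (i) and the upper bound in (ii).

\medskip
We turn to the lower bound. Let $D_s$ be the event that some particle has norm at
least $ks$ at time $s$ and rests during $[s,s+1]$.

\begin{lem}\label{lem:escape}
Let Assumption {\rm\ref{as:2}} hold. For each $\varepsilon>0$ there is $c>0$ such
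that $\bP_y(D_s)\ge ce^{(\lambda-\varepsilon)s}$ for all $y\in\R^d$ and $s\ge1$.
\end{lem}

\begin{proof}
If $p_0\mu$ is finite, follow the first child at each splitting. This line of
descent is a Brownian motion killed at rate $p_0\mu$, so \eqref{eq:rest} and
Lemma \ref{lem:drift}, with $\kappa=\kappa_0=p_0\mu$ and $\kappa_1=0$, prove the
claim. The rest of the proof is needed only when $p_0\mu$ is infinite.

Fix $\eta\in(0,1]$ and define, for $0\le z\le1$,
\[
\varphi(x,z)=\sum_np_n(x)\big(1-(1-z)^n\big),\qquad
a(x)=1\wedge\frac{\varphi(x,\eta)}{\eta},\qquad\kappa=(1-a)\mu .
\]
As $\varphi(x,\cdot)$ is concave and nondecreasing and vanishes at $0$, we have
$\varphi(x,z)\ge a(x)(z\wedge\eta)$.
Fix $s$, and put $f(x)=\pi(x)\one_{\{|x|\ge ks\}}$ and
$v(t,y)=1-\bE_y[\prod_i(1-f({\mathbf B}^i_t))]$, so that $v(s,y)=\bP_y(D_s)$.
Conditioning on the first splitting gives McKean's equation \cite{Mc75},
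\[
v(t,y)=E_y\left[e^{-A^\mu_t}f(B_t)
+\int_0^te^{-A^\mu_r}\varphi\big(B_r,v(t-r,B_r)\big)\,\dd A^\mu_r\right].
\]
Consequently $w=1\wedge(v/\eta)$ satisfies
\[
w(t,y)\ge E_y\left[e^{-A^\mu_t}f(B_t)
+\int_0^te^{-A^\mu_r}w(t-r,B_r)\,\dd A^{a\mu}_r\right],
\]
because the right side is at most $v(t,y)/\eta$ and also at most $1$.
Iterating with the Markov property, we get
\[
w(t,y)\ge\sum_{j\ge0}E_y\left[e^{-A^\mu_t}\frac{(A^{a\mu}_t)^j}{j!}f(B_t)\right]
=E_y\big[e^{-A^\kappa_t}f(B_t)\big].
\]
By \eqref{eq:rest}, therefore,
\begin{equation}\label{eq:reduce}
\bP_y(D_s)\ge\eta\pi_0\,E_y\big[e^{-A^\kappa_s};\ |B_s|\ge ks\big].
\end{equation}

Now $\varphi(x,\eta)/\eta=\sum_np_n(x)\sum_{j=0}^{n-1}(1-\eta)^j$ is at least
$1-p_0(x)$, and also at least $(1-\eta)^N\sum_{n\le N}np_n(x)$ for every $N$.
Given $\varepsilon'>0$, Assumption \ref{as:2} lets us choose $N$ and then $\eta$
so that $a\ge(1\wedge Q)-\varepsilon'$ outside $S$.
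Since $(1-Q)^+\mu\le\nu^-$, it follows that
\begin{equation}\label{eq:kappa}
\kappa\le(\one_Sp_0\mu+\nu^-)+\varepsilon'\mu .
\end{equation}
The measure in parentheses is finite. Take $\varepsilon'$ with
$2\varepsilon'\|\mu\|<\varepsilon$, and apply Lemma \ref{lem:drift} to
\eqref{eq:reduce} with $\kappa_1=\varepsilon'\mu$.
\end{proof}

\begin{lem}\label{lem:lower}
Let Assumption {\rm\ref{as:2}} hold and $0\le\delta<k/2$.
Then, $\bP_x$-a.s.\ on $\{M_\infty>0\}$,
\[
\liminf_{t\to\infty}\frac1t\log Z_t^{\delta t}\ge\gamma:=-\lambda-k\delta .
\]
\end{lem}

\begin{proof}
Fix $\varepsilon\in(0,\gamma/2)$. For large integers $n$ put
\[
s_n=1+\frac{\delta(n+1)+1}{k},\qquad t_n=n-s_n ,
\]
so that $t_n\to\infty$. Let $Y_n$ count the particles alive at time $t_n$ whose
subtrees, with time measured from $t_n$, realize $D_{s_n}$. Each of these
subtrees has a particle of norm at least $ks_n-1\ge\delta(n+1)$ throughout
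$[n,n+1]$. Thus
\begin{equation}\label{eq:YZ}
Z_t^{\delta t}\ge Y_n\qquad(n\le t\le n+1).
\end{equation}
Given ${\mathcal G}_{t_n}$, the variable $Y_n$ is a sum of $Z_{t_n}$ independent
Bernoulli variables. By Lemma \ref{lem:escape} and the inequality
$Z_t\ge e^{-\lambda t}M_t/\|h\|_\infty$, its conditional mean $m_n$ satisfies
\[
m_n\ge cM_{t_n}e^{-\lambda(n-2s_n)-\varepsilon n}
\ge c'M_{t_n}e^{(\gamma-\varepsilon)n}.
\]
So on $\{M_\infty>0\}$ we have $m_n\ge e^{(\gamma-2\varepsilon)n}$ for all large
$n$. The conditional variance of $Y_n$ is at most $m_n$, and Chebyshev's
inequality gives
\[
\bP_x\big(Y_n\le m_n/2,\ m_n\ge e^{(\gamma-2\varepsilon)n}\big)
\le4e^{-(\gamma-2\varepsilon)n}.
\]
By the Borel--Cantelli lemma, almost surely on $\{M_\infty>0\}$ we have
$Y_n\ge\frac12e^{(\gamma-2\varepsilon)n}$ for all large $n$.
Use \eqref{eq:YZ} and let $\varepsilon\downarrow0$.
\end{proof}

Together, \eqref{eq:upper} and Lemma \ref{lem:lower} complete the proof of
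Theorem \ref{thm:main}.

\appendix
\section{Appendix}
\subsection{Verification of Example \ref{ex:counter}}\label{app:counter}

Under $P_0$, the local time $A^\nu_t$ has the law of $|B_t|$ by L\'evy's theorem,
so $E_0[e^{A^\nu_t}]\le2e^{t/2}$. The expected number of splittings up to time
$t$ is therefore
\begin{equation}\label{eq:F}
F(t):=E_0\left[\int_0^te^{A^\nu_r}\,\dd A^\mu_r\right]
=E_0[e^{A^\nu_t}]-1+50\int_0^tE_0[e^{A^\nu_r}]\,\dd r\le Ce^{t/2}.
\end{equation}

We first show that $\bP_0(M_\infty>0)>0$. Let $V(x)=\sum_nn(n-1)p_n(x)$.
Then $V(0)=2$ and $V(x)=n(x)-1\le e^{|x|}$ for $x\ne0$, so $Vh^2\le2$.
Group the ordered pairs of distinct particles at time $t$ according to the
splitting that separated them. All terms are nonnegative, so Tonelli's theorem
and \eqref{eq:eigen} give the usual second moment formula
\begin{align*}
\bE_0[M_t^2]&=e^{-t}T_t(h^2)(0)
+E_0\left[\int_0^te^{-r+A^\nu_r}(Vh^2)(B_r)\,\dd A^\mu_r\right]\\
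&\le1+2\int_0^\infty e^{-r}\,\dd F(r).
\end{align*}
The last bound is finite by \eqref{eq:F}. Hence $M$ is bounded in $L^2$, and
$\bE_0[M_\infty]=h(0)=1$.

Next we locate the births. Apply Lemma \ref{lem:upper}, which does not use
Assumption \ref{as:2}, with $\theta=9/10$ and $\alpha=3/5$. A litter born at $z$
at time $r\ge1$ has at least $e^{|z|}$ members, so
$e^{19|z|/10}\le Ke^{3r/5}$ for a finite random constant $K$.
There are finitely many births before time $1$, and $6/19<1/3$.
Thus almost surely, for all large $m$, every particle born by time $m$ was born
in $[-m/3,m/3]$.

Finally, each particle splits at rate at least $50$. If $\sigma_b$ is the exit
time of $(-b,b)$, the probability that a particle reaches distance $b$ from its
birthplace during its life is at most
\[
E_0[e^{-50\sigma_b}]=\frac1{\cosh(10b)}\le2e^{-10b}.
\]
Since $Q\le2$, the expected number of particles born by time $m$, including the
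initial one, is at most $1+2F(m)$. The expected number of those that reach
distance $m/15$ from their birthplaces is thus at most $Ce^{m/2-2m/3}$, which is
summable over integers $m$. By the Borel--Cantelli lemma, for all large $m$
every particle at time $m$ has norm less than $m/3+m/15=2m/5$. \qed

\subsection{Removing the exponential moments}

Theorem \ref{thm:main} remains true if Assumption \ref{as:1} is weakened to
$\lambda<0$ and $\nu^\pm\in\K_\infty(1)$, and if the condition
$\int_Sp_0\,\dd\mu<\infty$ is replaced by $\one_Sp_0\mu\in\K_\infty(1)$.
Only two steps change.

For Lemma \ref{lem:h}, let $0<\theta<k$ and $\beta=(k-\theta)^2/2$.
By \eqref{eq:green} and $G_{-\lambda}\le G_\beta$, we have
$e^{\theta|x-y|}G_{-\lambda}(x,y)\le CG_\beta(x,y)$.
Put $b_n=\sup_xe^{\theta(|x|\wedge n)}h(x)<\infty$. Then \eqref{eq:h} gives
\[
b_n\le C_R+Cb_n\sup_x\int_{|y|\ge R}G_\beta(x,y)\,\nu^+(\dd y),
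\]
with $C_R<\infty$ and $C$ independent of $n$, and $C$ independent of $R$.
The last supremum tends to $0$ as $R\to\infty$, since the class $\K_\infty(1)$
is unchanged when $G_1$ is replaced by $G_\beta$ \cite{T08}.
Hence $\sup_nb_n<\infty$, that is, $h(x)\le Ce^{-\theta|x|}$.
As $\theta<k$ is arbitrary, Lemma \ref{lem:h} follows.

In \eqref{eq:kappa}, the measure $\rho=\one_Sp_0\mu+\nu^-$ now belongs to
$\K_\infty(1)$. Since $g_1\le CG_1$, we have
$\|\one_{\{|z|\ge R\}}\rho\|\to0$ as $R\to\infty$. It suffices to apply
Lemma \ref{lem:drift} with $\kappa_0=\one_{\{|z|<R\}}\rho$ and
$\kappa_1=\one_{\{|z|\ge R\}}\rho+\varepsilon'\mu$, for large $R$.

\end{document}
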